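# The Hahn–Banach problem for weakly closed subspaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a quasi-Banach space with separating dual which is not locally convex, although every continuous linear functional on a weakly closed subspace extends to the whole space. This answers a question of Kalton. The method also gives a proper Borel subspace $H$ of Hilbert space such that $H+F=\ell_2$ for every closed infinite-dimensional subspace $F$.

## 1. Introduction

The Hahn–Banach theorem characterizes local convexity among F-spaces (complete metrizable topological vector spaces). Say that $X$ has (HBEP) if every continuous linear functional on a closed subspace of $X$ has a continuous linear extension to $X$. Duren, Romberg and Shields [2] found that $H^p$ fails (HBEP) for $0<p<1$, and asked whether every non-locally convex F-space does. Shapiro [18] proved this for spaces with a basis, and Kalton [6] proved it in general. Completeness is essential, as Kalton showed in his solution of the basic sequence problem [10].

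Now (HBEP) is equivalent to the statement that every closed subspace is weakly closed. So the theorem of [6] produces a subspace which the dual cannot detect, and it leaves open what happens on the subspaces which the dual does detect. Extension can fail there too. For example, let $E$ be the kernel of a quotient map of $\ell_p$ onto $\ell_1$, where $0<p<1$. Lifting this map to a nontrivial twisted sum of the scalars and $\ell_1$ ([7], [15]) gives a functional on $E$ with no extension.

Kalton asked in [9], and again at the end of [10], whether every non-locally convex quasi-Banach space with separating dual has a *weakly closed* subspace on which extension fails. He also put the question in terms of quotients: must a quasi-Banach space with separating dual be locally convex if all its quotients by infinite-dimensional weakly closed subspaces are? (The words "weakly closed" are left out of the displayed problem in [10], but they are needed; see Section 6.) The space constructed in [10] has the required quotients, but its dual does not separate points. We know of no later solution.

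We answer both forms of the question in the negative. Scalars may be real or complex.

**Theorem 1.1.** *Let $0<p<1$. There are a separable $p$-Banach space $X$ with separating dual, which is not locally convex, and a constant $C_p$, such that for every infinite-dimensional weakly closed subspace $E$ of $X$:*

1. *every continuous linear functional $\psi$ on $E$ has an extension to $X$ of norm at most $C_p\|\psi\|$;*
2. *$X/E$ is $C_p$-isomorphic to a Banach space;*
3. *$E$ is not locally convex.*

Functionals on finite-dimensional subspaces extend because the dual separates points. Thus the extension theorem holds on every weakly closed subspace of $X$. By (3), each infinite-dimensional weakly closed subspace is again a counterexample.

The Banach envelope of $X$ is $\ell_1$. The envelope of a non-locally convex quasi-Banach space with separating dual can never be a Hilbert space (see [8]). For F-spaces this obstruction disappears.

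**Theorem 1.2.** *There is a separable F-space $H$ with separating dual, which is not locally convex, such that every continuous linear functional on a weakly closed subspace extends to $H$, and every quotient by an infinite-dimensional weakly closed subspace is isomorphic to a Hilbert space.*

Both spaces are built inside classical Banach spaces, and their position there is of independent interest. If an operator between Banach spaces has non-closed range, then some closed infinite-dimensional subspace meets the range only in zero (Drewnowski [1]; see also [11]). Without local convexity of the domain, the opposite extreme occurs.

**Theorem 1.3.** *Let $Z$ be $\ell_1$ or $\ell_2$. There is a Borel linear subspace $V$ of $Z$, of infinite codimension, such that for every closed infinite-dimensional subspace $F$ of $Z$,*
$$V+F=Z\qquad\text{and}\qquad V\cap F\text{ is dense in }F.$$
*For $Z=\ell_1$ and any $0<p<1$, one can take $V$ to be the range of a bounded operator on $\ell_p$.*

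As in [10], the construction rests on the solutions of the distortion problem and the unconditional basic sequence problem. We use Schlumprecht's space [17], the entropy method of Odell and Schlumprecht [14], and the coding of Maurey and Rosenthal [13] as developed by Gowers and Maurey [5]. Writing a large vector as an average of small ones goes back to Roberts [16]. The new ingredient is a family of coded binary trees, each with its own reserved coordinates. The trees give the extension theorem. The reserved coordinates absorb the one error term that the coding cannot control.

The example has limitations. The space $X$ has no basis, for a reason given in Section 6. We also do not treat the atomic space problem, the other question discussed in [10].

## 2. Idea of the construction

In this section we state the proposition which is proved in Sections 3–5, and we deduce Theorem 1.1 from it.

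Let $c_{00}$ be the space of finitely supported sequences, with unit vectors $e_t$. For nonzero $u,v\in c_{00}$ put $b(u)=\max\operatorname{supp}u$, and write $u<v$ if $b(u)<\min\operatorname{supp}v$. Such vectors are called *successive*. We write $Au$ for the restriction of $u$ to a set $A$, and $\langle\phi,u\rangle=\sum_t\phi(t)u(t)$. Products and quotients of sequences are taken coordinatewise, with $0/0=0$. The symbol $\mathbb E$ denotes the average over $\beta\in\{-1,1\}^N$.

Throughout, $q$ is $1$ or $2$ and $q'$ is the conjugate exponent. Put
$$\theta_N=2/N\quad(q=1),\qquad\qquad\theta_N=N^{-1/4}\quad(q=2).$$
Fix a countable set $R\subset c_{00}$ of nonzero vectors in the unit ball of $\ell_q$ which contains a dense subset of the unit ball of $[e_1,\dots,e_m]$ for every $m$. We call its elements *roots*.

**Proposition 2.1.** *One can assign to each root $x$ an integer $N(x)\ge\max(100,\|x\|_q^{-8})$ and a countable set $S(x)\subset c_{00}$ of vectors of $\ell_q$-norm at most $3$, so that the following hold.*

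**(A)** *Let $x$ be a root, $N=N(x)$, and let $F$ be a closed infinite-dimensional subspace of $\ell_q$. Then there are $s_\beta\in S(x)$ and $g_\beta\in F$, for $\beta\in\{-1,1\}^N$, with*
$$\mathbb E s_\beta=x,\qquad\mathbb E g_\beta=0,\qquad\|s_\beta-x-g_\beta\|_q\le3\theta_N.$$

**(B)** *For every $k$ there is $n>k$ with the following property. Take at most $k$ vectors $s_i\in S(x_i)$, and if $q=2$ assume that $\sum_i\|x_i\|_2\le1/8$. Then there is $\phi$ with $\|\phi\|_{q'}\le q$ such that*
$$\phi(t)=0\ \ (t<n),\qquad\phi(n)=1,\qquad|\langle\phi,s_i\rangle|\le1/k\ \text{ for all }i.$$

Part (A) says that these sets are large modulo any infinite-dimensional subspace. Part (B) says that a bounded number of their elements cannot generate the unit ball.

For the rest of this section take $q=1$ and $S=\bigcup_{x\in R}S(x)$. Let $X$ be the range of the operator
$$\ell_p(S)\to\ell_1,\qquad c\mapsto\sum_{s\in S}c_ss,$$
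with the quotient quasi-norm. Then $X$ is a separable $p$-Banach space. We have $\|y\|_1\le3\|y\|_X$, so the dual of $X$ separates points, and $\|s\|_X\le1$ for $s\in S$. By (A), every root lies in the span of $S$. Hence this span is $c_{00}$, and $c_{00}$ is dense in $X$. Put $C=(1-2^{-p})^{-1/p}$.

**Lemma 2.2.** *Let $F$ be a closed infinite-dimensional subspace of $\ell_1$. For every $y\in\ell_1$ there is $z\in X$ with $y-z\in F$ and $\|z\|_X\le C\|y\|_1$.*

*Proof.* Suppose $\|y\|_1\le1$, and choose a root within $1/4$ of $y$. Since $3\theta_N\le1/4$, (A) gives $y=s+g+\frac12y'$ with $s\in S$, $g\in F$ and $\|y'\|_1\le1$. Repeat with $y'$, and continue. We obtain $s_0,s_1,\ldots\in S$ such that $z=\sum_i2^{-i}s_i$ satisfies $y-z\in F$. Also $\|z\|_X^p\le\sum_i2^{-ip}=C^p$. ∎

The next lemma is where the precise size of $\theta_N$ matters. An error of order $1/N$ can be paid once at each of the $N$ levels of a binary tree.

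**Lemma 2.3.** *Let $F$ be a closed infinite-dimensional subspace of $\ell_1$, let $E=X\cap F$, and let $B_E$ be the unit ball of $E$ for $\|\cdot\|_X$. Every $y\in E$ with $\|y\|_1<1$ belongs to $C_1\operatorname{co}B_E$, where $C_1=7\cdot3^{1/p}C$.*

*Proof.* Approximating first by an element of $c_{00}$, we find a root $x$ with $\|y-x\|_X\le1$. Take $N,s_\beta,g_\beta$ from (A) and put $v_\beta=s_\beta-x-g_\beta$. Then $\mathbb Ev_\beta=0$ and $\|v_\beta\|_1\le6/N$.

For a sequence of signs $\gamma$ of length at most $N$, let $v_\gamma$ be the average of the $v_\beta$ over all $\beta$ extending $\gamma$. By Lemma 2.2 choose $z_\gamma\in X$ with
$$z_\gamma-v_\gamma\in F,\qquad\|z_\gamma\|_X\le6C/N,\qquad z_\emptyset=0.$$
Define
$$y_\beta=(y-x)+s_\beta-z_\beta,\qquad\Delta_\gamma=\tfrac12(z_{\gamma,1}+z_{\gamma,-1})-z_\gamma\quad(|\gamma|<N).$$
These vectors lie in $X$. They also lie in $F$, because $y_\beta=y+g_\beta+(v_\beta-z_\beta)$ and $v_\gamma=\frac12(v_{\gamma,1}+v_{\gamma,-1})$. Moreover,
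$$\|y_\beta\|_X\le3^{1/p}C,\qquad\|\Delta_\gamma\|_X\le3^{1/p}\cdot6C/N.$$
Since $\mathbb Es_\beta=x$, telescoping gives
$$y=\mathbb Ey_\beta+\mathbb Ez_\beta=\mathbb Ey_\beta+\sum_{l=0}^{N-1}2^{-l}\sum_{|\gamma|=l}\Delta_\gamma.$$
The first term is in $3^{1/p}C\operatorname{co}B_E$, and the double sum is in $6\cdot3^{1/p}C\operatorname{co}B_E$. ∎

*Proof of Theorem 1.1.* Lemma 2.3 with $F=\ell_1$ shows that every continuous functional on $X$ is continuous for the $\ell_1$-norm. Hence a weakly closed subspace $E$ equals $X\cap F$, where $F$ is its closure in $\ell_1$.

Suppose $E$ is infinite-dimensional and $\psi\in E^*$. By Lemma 2.3, $|\psi(y)|\le C_1\|\psi\|\|y\|_1$ on $E$. The Hahn–Banach theorem in $\ell_1$ gives an extension whose norm on $X$ is at most $3C_1\|\psi\|$. This proves (1).

By Lemma 2.2, the natural map $X/E\to\ell_1/F$ is a bijection whose inverse has norm at most $C$. The map itself has norm at most $3$. This proves (2).

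Suppose that $X$ is locally convex. By Lemma 2.3 there is $M$ with $\|e_n\|_X<M$ for all $n$. Given $k$, take $n$ from (B) and write $e_n=\sum_ic_is_i$ with $s_i\in S$, $\|c\|_p\le M$ and $|c_1|\ge|c_2|\ge\cdots$. Then
$$\sum_{i>k}|c_i|\le|c_k|^{1-p}M^p\le Mk^{1-1/p}.$$
Let $\phi$ be given by (B) for $s_1,\dots,s_k$. We get
$$1=\langle\phi,e_n\rangle\le M/k+3Mk^{1-1/p},$$
which is false for large $k$. So $X$ is not locally convex, and $X\ne\ell_1$ by the open mapping theorem.

Finally, suppose an infinite-dimensional weakly closed subspace $E$ is locally convex. By Lemma 2.3 its quasi-norm is equivalent to the $\ell_1$-norm, so $E$ is closed in $\ell_1$. Lemma 2.2 then gives $\ell_1=X+E=X$, a contradiction. This proves (3). ∎

## 3. Factorization in Schlumprecht's space

We need sets of probability vectors which are almost disjoint from one another and which come close to every block subspace. Such sets were constructed in [14]. We also need them to be stable under certain averages, so we go through the construction.

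Let $f(t)=\log_2(1+t)$. Schlumprecht's norm [17] on real $c_{00}$ satisfies
$$\|x\|=\max\Big(\|x\|_\infty,\ \sup\frac1{f(N)}\sum_{i=1}^N\|E_ix\|\Big),$$
where the supremum is over $N\ge2$ and successive intervals $E_1,\dots,E_N$. The unit vectors are normalized and $1$-unconditional. Write $\|\cdot\|_*$ for the dual norm. Until Lemma 3.5, all vectors are nonnegative and finitely supported.

An *$(M,\kappa)$-average* is a vector $M^{-1}(x_1+\dots+x_M)$ with $x_1<\dots<x_M$ and $\|x_i\|\le\kappa$. An *$N$-form* is a vector $f(N)^{-1}(x_1^*+\dots+x_N^*)$ with $x_1^*<\dots<x_N^*$ and $\|x_i^*\|_*\le1$. Every $N$-form has dual norm at most $1$.

We quote the standard estimate for rapidly increasing sequences.

**Lemma 3.1.** *Let $\kappa\ge2$. Suppose that $x_1<\dots<x_n$ have norm one and that $x_i$ is an $(M_i,\kappa)$-average, where*
$$M_i\ge4\kappa\,2^{36n^2}\quad(i\le n),\qquad M_{i+1}\ge2^{4b(x_i)^2}\quad(i<n).$$
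*Then $\|x_1+\dots+x_n\|\le(\kappa+1)n/f(n)$.*

This is Lemma 7 of [5], in the form of Lemma 4.3 of [10] with $g=f$. The hypothesis $(*)$ of the latter follows from the formula for the norm, since $\|\sum x_i\|_\infty<1$.

Let $P(M,\kappa)$ be the set of vectors $u$ with $\|u\|_1=1$ which factor as $u=xx^*$, where $x$ is an $(M,\kappa)$-average, $\|x^*\|_*\le1$, and $x,x^*$ have the same support as $u$. If $N$ is a square, let $Q(N,\kappa)$ be the set of $u\in P(\sqrt N,\kappa)$ which have such a factorization with $x^*$ an $N$-form.

The next lemma is due to Odell and Schlumprecht [14]; compare Lemmas 5.2 and 5.3 of [10]. Its proof uses Gillespie's variational approach [3] to Lozanovskii's factorization [12].

**Lemma 3.2.** *Let $u_1<u_2<\cdots$ be probability vectors, $M\ge2$ and $\epsilon>0$. There are a finite convex combination $w$ of the $u_i$ and a set $A$ such that $\|Aw\|_1>1-\epsilon$ and $Aw/\|Aw\|_1\in P(M,4)$.*

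*Proof.* For a probability vector $u$ put
$$\Phi(u)=\max\Big\{\sum_tu(t)\log y(t):y\ge0,\ \|y\|_*\le1\Big\}.$$
The maximum is attained at some $y_u$ with the same support as $u$. Differentiating along the segment from $y_u$ to any other admissible $y$ gives $\langle y,u/y_u\rangle\le1$. Hence $\|u/y_u\|\le1$.

For successive probability vectors $w_1,\dots,w_n$, call
$$\frac1n\sum_i\Phi(w_i)-\Phi\Big(\frac1n\sum_iw_i\Big)$$
their *defect*. It is nonnegative, since $\Phi$ is convex. Testing with the $n$-form $f(n)^{-1}\sum_iy_{w_i}$ shows that it is at most $\log f(n)$.

Average $u_1,\dots,u_{M^r}$ in $r$ stages, taking $M$ consecutive vectors at a time. The total defect is the sum, over the stages, of the mean defect at each stage. So some group $w_1<\dots<w_M$ has defect $\delta\le r^{-1}\log f(M^r)$. Choose $r$ so that this bound is less than $\frac16\min(\epsilon,1/M)$.

Let $w=M^{-1}\sum_iw_i$ and $y=y_w$. Put $\rho=y/y_{w_i}$ on the support of $w_i$. Then $\sum_tw\rho\le1$ and $-\sum_tw\log\rho=\delta$, so
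$$\sum_tw(t)\big(\rho(t)-1-\log\rho(t)\big)\le\delta.$$
The bracket is nonnegative, and it exceeds $1/6$ where $\rho<1/2$. Thus $A=\{\rho\ge1/2\}$ satisfies $m:=\|Aw\|_1\ge1-6\delta$. In particular $m>1-\epsilon$, $m>1/2$, and every $Aw_i$ is nonzero.

Finally,
$$\frac{Aw}{m}=\Big(\frac1M\sum_i\frac{Aw_i}{my}\Big)\,Ay,\qquad\frac{Aw_i}{my}\le\frac{4w_i}{y_{w_i}}.$$
This is the required factorization. ∎

**Lemma 3.3.** *Let $N\ge4$ be a square and $\kappa\ge2$. Suppose that $u_1<\dots<u_N$ and $u_i\in P(M_i,\kappa)$, where $M_i\ge4\kappa2^{36N^2}$ and $M_{i+1}\ge2^{4b(u_i)^2}$. Then*
$$\frac1N(u_1+\dots+u_N)\in Q\big(N,2\kappa(\kappa+1)\big).$$

*Proof.* Write $u_i=x_ix_i^*$ as in the definition. Then $1=\langle x_i^*,x_i\rangle\le\|x_i\|\le\kappa$, so $x_i/\|x_i\|$ is a normalized $(M_i,\kappa)$-average.

Split $\{1,\dots,N\}$ into intervals $I_1,\dots,I_{\sqrt N}$ of length $\sqrt N$, and put $y_j=f(N)N^{-1/2}\sum_{i\in I_j}x_i$. By Lemma 3.1 and unconditionality,
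$$\|y_j\|\le\kappa(\kappa+1)f(N)/f(\sqrt N)\le2\kappa(\kappa+1).$$
The product of the average $N^{-1/2}\sum_jy_j$ and the form $f(N)^{-1}\sum_ix_i^*$ is $N^{-1}\sum_iu_i$. ∎

**Lemma 3.4.** *If $u\in Q(N,\kappa)$, then $\|u\|_\infty\le\kappa/\sqrt N$. If also $v\in Q(N',\kappa)$ and $N\le\sqrt{N'}$, then*
$$\sum_t\sqrt{u(t)v(t)}\le\kappa\sqrt{2/f(N)}.$$

*Proof.* Write $u=xx^*$ and $v=yy^*$ as in the definition. The first claim follows from $\|x\|_\infty\le\kappa/\sqrt N$ and $\|x^*\|_\infty\le1$.

The vector $y$ has $M=\sqrt{N'}$ successive summands, and $x^*$ has $N\le M$. At most $M+N$ pairs of these summands have intersecting supports. Therefore
$$\langle x^*,y\rangle\le\frac{\kappa(M+N)}{Mf(N)}\le\frac{2\kappa}{f(N)}.$$
Also $\langle y^*,x\rangle\le\kappa$. Apply the Cauchy–Schwarz inequality to $\sqrt{uv}=\sqrt{x^*y}\,\sqrt{y^*x}$. ∎

**Lemma 3.5.** *Let $F$ be a closed infinite-dimensional subspace of $\ell_q$, let $N\ge4$ be a square, and let $m\in\mathbb N$ and $\eta>0$. There is $v\in c_{00}$, supported beyond $m$, with $|v|^q\in Q(N,40)$ and $\operatorname{dist}(v,F)<\eta$.*

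*Proof.* We first prove this with $P(M,4)$ in place of $Q(N,40)$, for any $M\ge2$. The space $F$ contains unit vectors vanishing on any given finite set. Hence there are unit vectors $\xi_1<\xi_2<\cdots$ in $c_{00}$, supported beyond $m$, with $\sum_i\operatorname{dist}(\xi_i,F)<\eta/2$.

Apply Lemma 3.2 to the vectors $|\xi_i|^q$, obtaining $w=\sum_i\lambda_i|\xi_i|^q$ and $A$. Then $\xi=\sum_i\lambda_i^{1/q}\xi_i$ is within $\eta/2$ of $F$, and $|\xi|^q=w$. The vector $A\xi/\|A\xi\|_q$ is within $2\epsilon^{1/q}$ of $\xi$, so it has the required properties when $\epsilon$ is small.

Now choose successive vectors $v_1,\dots,v_N$ beyond $m$, each within $\eta/N$ of $F$, with $|v_i|^q\in P(M_i,4)$ and with the $M_i$ as in Lemma 3.3. Take $v=N^{-1/q}\sum_iv_i$. ∎

## 4. Special sequences and trees

Put $\kappa_0=2\cdot40\cdot41$. Fix an infinite set $J$ of squares, all at least $100$, such that
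$$f(N)\ge2\kappa_0^2\,64^K\quad\text{and}\quad N\ge(\kappa_0\,64^K)^2\qquad\text{whenever }K,N\in J,\ K<N.\tag{4.1}$$
Partition $J$ into infinite sets $J_0$ and $J_1$.

For $M\in J_1$ choose a countable set $D_M=-D_M$ of vectors $v$ with $|v|^q\in Q(M,40)$. We require it to be dense among all such vectors with any prescribed support. Its elements are the *pieces of type $M$*. By Lemma 3.5, every closed infinite-dimensional subspace of $\ell_q$ is arbitrarily close to pieces of any given type, supported as far out as we wish.

Choose an injection $x\mapsto N(x)$ from $R$ into $J_0$ with $N(x)\ge\|x\|_q^{-8}$.

A *history* is a finite sequence $x<v_1<\dots<v_l$, where $l\ge0$, $x$ is a root and the $v_i$ are pieces. There are countably many histories. Choose an injection $\sigma$ from them into $J_1$ such that
$$\sigma(x,v_1,\dots,v_l)^{1/2}\ge\max\big(160\cdot2^{36N(x)^2},\ 2^{4b(v_l)^2}\big),$$
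where $v_0$ means $x$.

A history $(x,v_1,\dots,v_N)$ is *special* if $N=N(x)$ and each $v_i$ is a piece of type $\sigma(x,v_1,\dots,v_{i-1})$. We then call
$$h=N^{-1/q}(v_1+\dots+v_N)$$
a *special vector* with root $x$, and we say that its *type* is $N$. Lemma 3.3 shows that $|h|^q\in Q(N,\kappa_0)$.

Special vectors with different roots have different types, and no special vector has the type of a piece. Write
$$[v,v']=\sum_t|v(t)v'(t)|^{q/2}.$$

**Lemma 4.1.** *Let $K\in J$, and let $v,v'$ be pieces or special vectors whose types exceed $K$. Then:*

1. *$\|v\|_\infty\le8^{-K}$.*
2. *If the types are different, then $[v,v']\le8^{-K}$.*
3. *If $v,v'$ are special vectors with the same root, then*
$$\sum_{t:\,v(t)\ne v'(t)}|v(t)v'(t)|^{q/2}\le8^{-K}.$$

*Proof.* Parts (1) and (2) follow from Lemma 3.4 and (4.1).

For (3), let $N$ be the common type, and let $(v_i)$ and $(v_i')$ be the two sequences of pieces. We may assume they differ, say first at index $l$. The vectors $v$ and $v'$ agree on the supports of $v_1,\dots,v_{l-1}$. So the sum is at most $N^{-1}\sum_{i,j\ge l}[v_i,v_j']$.

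The term with $i=j=l$ is at most $1$. In every other term, $v_i$ and $v_j'$ follow different histories. Their types are therefore different, and both exceed $N$, so (2) gives $[v_i,v_j']\le8^{-N}$. The sum is thus at most
$$(1+N^28^{-N})/N\le2/N\le8^{-K}.\qquad∎$$

Let $x$ be a root and $N=N(x)$. A *tree* $T$ with root $x$ is a family of pieces $d_\gamma$, indexed by the sequences of signs $\gamma$ of length less than $N$, such that
$$\big(x,\ \beta_1d_\emptyset,\ \beta_2d_{\beta_1},\ \dots,\ \beta_Nd_{\beta_1\dots\beta_{N-1}}\big)$$
is special for every $\beta\in\{-1,1\}^N$. Let $h(T,\beta)$ be the corresponding special vector. Averaging over the sign $\beta_i$ removes the $i$th term, so $\mathbb Eh(T,\beta)=0$.

There are countably many trees. We can therefore reserve distinct even integers $t(T,\beta)$, one for each pair $(T,\beta)$, with $t(T,\beta)$ beyond the supports of all the pieces of $T$. Define
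$$w(T,\beta)=e_{t(T,\beta)}-2^{-N}\sum_{\beta'}e_{t(T,\beta')},$$
$$s(T,\beta)=x+h(T,\beta)+\theta_Nw(T,\beta).$$
Let $S(x)$ consist of all the vectors $s(T,\beta)$ for which $T$ has root $x$. Since $\|w(T,\beta)\|_q\le2$ and $\theta_N\le1/2$, these vectors have norm at most $3$.

*Proof of Proposition 2.1(A).* Given $x$ and $F$, choose the pieces $d_\gamma$ by induction on the length of $\gamma$. Take each to have the type prescribed by $\sigma$, to come after its predecessors, and to be within $\theta_N/N$ of some $a_\gamma\in F$. This gives a tree $T$. Put
$$s_\beta=s(T,\beta),\qquad g_\beta=N^{-1/q}\sum_{i=1}^N\beta_i\,a_{\beta_1\dots\beta_{i-1}}.$$
Then $\mathbb Es_\beta=x$ and $\mathbb Eg_\beta=0$. Also $\|h(T,\beta)-g_\beta\|_q\le\theta_N$, so $\|s_\beta-x-g_\beta\|_q\le3\theta_N$. ∎

## 5. The main result

It remains to prove (B). We first show how to prescribe, approximately, the values of a functional on vectors of large type.

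For a unit vector $v\in c_{00}$ of $\ell_q$ put $v^\#=|v|^q/v$. Then $|v^\#|\le1$, $\|v^\#\|_{q'}=1$ and $\langle v^\#,v\rangle=1$.

**Lemma 5.1.** *Let $K\in J$. Let $\mathcal H$ be a family of at most $K2^K$ pieces and special vectors, all of type greater than $K$. Assign to each $v\in\mathcal H$ a scalar $c(v)$ with $|c(v)|\le1$, so that $c(v)=0$ for pieces, and $c(v)$ depends only on the root for special vectors.*

*Let $I$ be a set of at most $K2^K+1$ integers. Suppose that $|\phi(t)|\le1$ for $t\in I$, and that*
$$\phi(t)=c(v_t)\,v_t^\#(t)\qquad(t\notin I),\tag{5.1}$$
*where $v_t$ is a member of $\mathcal H$ whose $t$th coordinate has the largest modulus. Then*
$$|\langle\phi,v\rangle-c(v)|\le K^{-2}\qquad(v\in\mathcal H).$$

*Proof.* We have
$$\langle\phi,v\rangle-c(v)=\sum_t\big(\phi(t)-c(v)v^\#(t)\big)v(t).$$
By Lemma 4.1(1), each $t\in I$ contributes at most $2\cdot8^{-K}$ in modulus.

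Fix $v'\in\mathcal H$ and consider those $t\notin I$ with $v_t=v'$. There $|v(t)|\le|v'(t)|$, so for either value of $q$ the $t$th term has modulus at most $2|v(t)v'(t)|^{q/2}$. The term is zero if $v,v'$ are both pieces. It is also zero if they are special vectors with the same root and $v(t)=v'(t)$. Hence, by Lemma 4.1(2) and (3), these $t$ contribute at most $2\cdot8^{-K}$ altogether.

The total is at most $2(2K2^K+1)8^{-K}\le K^{-2}$. ∎

*Proof of Proposition 2.1(B).* Fix $K\in J$ with $K\ge k$. By injectivity, only finitely many roots have $N(x)\le K$, and only finitely many histories have $\sigma\le K$. Choose an odd integer $n>K$ beyond the supports of all the vectors occurring in these roots and histories.

Now let the vectors $s_i=s(T_i,\beta^i)\in S(x_i)$ be given, and write $h_i=h(T_i,\beta^i)$. Call $T_i$ *short* if $N(x_i)\le K$, and *long* otherwise. Let $\mathcal H$ consist of

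- the vectors $h_i$ for which $T_i$ is long, and
- those pieces $d_\gamma$ of the short trees whose type exceeds $K$.

Let $I$ consist of $n$ and all the integers reserved for the short trees. Then $|\mathcal H|\le K2^K$ and $|I|\le K2^K+1$.

*Definition of $\phi$.* Write $\tau_a(z)$ for the scalar nearest to $z$ among those of modulus at most $a$. We define $\phi(t)$ by induction on $t$, using three rules.

(i) Put $\phi(n)=1$.

(ii) For $t\notin I$ use (5.1), with $c=0$ on pieces and
$$c(h_i)=-\tau_{q\|x_i\|_q}\big(\langle\phi,x_i\rangle\big).$$
If every member of $\mathcal H$ vanishes at $t$, put $\phi(t)=0$. Since $x_i<h_i$, this rule uses only earlier coordinates of $\phi$.

(iii) Let $T$ be a short tree, with root $x$ and $N=N(x)$. Put
$$a_\beta=-\theta_N^{-1}\langle\phi,h(T,\beta)\rangle.$$
These numbers depend only on coordinates which precede all the integers reserved for $T$.

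- If $q=1$, put $\phi(t(T,\beta))=\tau_1(a_\beta)$ for every $\beta$.
- If $q=2$, call $\beta$ *used* if $(T,\beta)=(T_i,\beta^i)$ for some $i$. At most $(8\|x\|_2)^{-1}<2^N$ sequences are used. For these put $\phi(t(T,\beta))=\tau_{\|x\|_2}(a_\beta)$. At one unused $\beta$ give $\phi(t(T,\beta))$ the negative of the sum of these values, and at the other unused $\beta$ give it the value zero.

*The norm of $\phi$.* By induction, $\phi(t)=0$ for $t<n$. If $q=1$, then clearly $\|\phi\|_\infty\le1$.

If $q=2$, then off $I$ we have $|\phi|\le\sum_i2\|x_i\|_2|h_i|$. Also
$$\sum_{t\in I\setminus\{n\}}|\phi(t)|\le2\sum_i\|x_i\|_2\le\tfrac14.$$
Hence $\|\phi\|_2\le1+\frac14+\frac14$.

In both cases $\|\phi\|_{q'}\le q$. So the truncation in (ii) has no effect, and $c(h_i)=-\langle\phi,x_i\rangle$. Moreover $|c|\le1$ and $|\phi|\le1$ on $I$, so Lemma 5.1 applies.

*Long trees.* If $N=N(x_i)>K$, then Lemma 5.1 and (4.1) give
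$$|\langle\phi,s_i\rangle|\le|\langle\phi,x_i+h_i\rangle|+2q\theta_N\le K^{-2}+4N^{-1/4}\le1/K\le1/k.$$

*Short trees.* Let $T$ be short, with root $x$ and $N=N(x)\le K$. Then $b(x)<n$, so $\langle\phi,x\rangle=0$.

Take any $\beta$, and let $v_1,\dots,v_N$ be the pieces of the corresponding special history. The functional $\phi$ vanishes on those supported before $n$. On the first piece with $b(v_l)\ge n$, if there is one, its modulus is at most $q$. Each later piece follows a history containing $v_l$, so its type exceeds $K$ by the choice of $n$. Up to sign it therefore belongs to $\mathcal H$, and $\phi$ has modulus at most $K^{-2}$ on it. Consequently
$$|\langle\phi,h(T,\beta)\rangle|\le N^{-1/q}(q+NK^{-2})\le(q+1)N^{-1/q}.$$

If $q=1$, this says that $|a_\beta|\le1$. If $q=2$, it gives
$$|a_\beta|\le3N^{-1/4}\le3\|x\|_2^2\le\|x\|_2.$$
So the truncations in (iii) have no effect either.

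Next, $\sum_\beta\phi(t(T,\beta))=0$. For $q=1$ this follows from $\mathbb Eh(T,\beta)=0$, and for $q=2$ it holds by construction. Thus, whenever $T_i=T$, we have $\langle\phi,w(T,\beta^i)\rangle=a_{\beta^i}$, and
$$\langle\phi,s_i\rangle=\langle\phi,h_i\rangle+\theta_Na_{\beta^i}=0.$$
This proves (B). ∎

The proofs of Proposition 2.1 and Theorem 1.1 are now complete.

## 6. Some final remarks

We first use the case $q=2$ of Proposition 2.1.

*Proof of Theorem 1.2.* For $j\ge3$ let $V_j$ consist of the vectors $cs$ with $|c|\le8^{-j}$, where either $s\in S(x)$ for a root with $\|x\|_2\le8^{-j}$, or $s\in\{e_1,\dots,e_j\}$. For $m\ge3$ let $U_m$ be the set of finite sums having at most $2^{j-m}$ terms from $V_j$ for each $j\ge m$, and no other terms.

The sets $U_m$ are balanced and absorbing in $c_{00}$, and $U_{m+1}+U_{m+1}\subset U_m$. Their elements have $\ell_2$-norm at most $4\cdot8^{-m}$. So they define a metrizable vector topology on $c_{00}$ stronger than the norm topology. The inclusion of $c_{00}$ in $\ell_2$ extends continuously to the completion. Let $H\subset\ell_2$ be the range of this extension, with the quotient topology. It is a separable F-space with separating dual, and $c_{00}$ is dense in it.

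*Step 1: $H+F=\ell_2$ for every closed infinite-dimensional subspace $F$.* Let $j\ge3$ and $\|y\|_2\le64^{-j}$. Choose a root $x$ with $\|x\|_2\le8^{-j}$ and $\|8^jy-x\|_2\le64^{-j}$. Since $\theta_{N(x)}\le\|x\|_2^2\le64^{-j}$, (A) gives $s\in S(x)$ and $g\in F$ with
$$\|y-8^{-j}s-g\|_2\le4\cdot8^{-j}64^{-j}\le64^{-j-1}.$$
Iterating, we find that $y$ is congruent modulo $F$ to a series with one term from each of $V_j,V_{j+1},\dots$. This series converges in $H$.

*Step 2: $H\ne\ell_2$.* Otherwise, by the open mapping theorem, the norm closure of $U_3$ contains a closed ball of radius $\delta>0$ about zero. Choose $j_0$ with $3\sum_{j>j_0}2^{j-3}8^{-j}\le\delta/8$. Take $k\ge\max(2^{j_0},1/\delta)$, and let $n$ be given by (B).

Let $u\in U_3$. Its terms from the sets $V_j$ with $j>j_0$ have total norm at most $\delta/8$. It has at most $k$ other terms. The moduli of their coefficients sum to at most $1/8$, and so do the norms of the roots involved. Any unit vectors among these terms precede $e_n$. Hence (B) gives $\phi$ with $\|\phi\|_2\le2$, $\phi(n)=1$ and
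$$|\langle\phi,u\rangle|\le\frac1{8k}+\frac\delta4\le\frac\delta2.$$
Therefore $\|\delta e_n-u\|_2\ge\delta/4$ for every $u\in U_3$, a contradiction.

*Step 3: every continuous seminorm on $H$ is dominated by a multiple of $\|\cdot\|_2$.* Such a seminorm is bounded on some $U_m$. It is then uniformly bounded on the sets $S(x)$ with $\|x\|_2\le8^{-m}$, and by (A) on the roots $x$ themselves. So it is dominated by a multiple of $\|\cdot\|_2$ on $c_{00}$, and by density on $H$.

If $H$ were locally convex, Step 3 would show that it carries the norm topology. Being complete and dense, it would equal $\ell_2$, contrary to Step 2.

Step 3 also shows that an infinite-dimensional weakly closed subspace $E$ equals $H\cap F$, where $F$ is its closure in $\ell_2$. By Step 1 and the open mapping theorem, $H/E$ is isomorphic to the Hilbert space $\ell_2/F$.

Finally, let $\psi$ be a nonzero continuous functional on $E$. The F-space $H/\ker\psi$ has the one-dimensional subspace $E/\ker\psi$, with Hilbertian quotient. By Kalton's three-space theorem [7], an F-space having a Banach subspace with B-convex Banach quotient is itself a Banach space. The Hahn–Banach theorem in $H/\ker\psi$ now extends $\psi$ to $H$. Functionals on finite-dimensional subspaces extend because the dual separates points. ∎

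*Proof of Theorem 1.3.* Take $V=X$ or $V=H$. We have shown that $V\ne Z$ and that $V+F=Z$ for every closed infinite-dimensional $F$. As a continuous injective image of a Polish space, $V$ is Borel. If it had finite codimension, the open mapping theorem would make it closed. This is impossible, since it is dense and proper.

Let $F_0$ be the closure of $V\cap F$. For each closed infinite-dimensional $F'\subset F$, the identity $V+F'=Z$ gives $F_0+F'=F$. Since $F'$ can have arbitrarily large finite codimension in $F$, the space $F_0$ is infinite-dimensional. Taking $F'=F_0$ gives $F_0=F$. ∎

The restriction to weakly closed subspaces in the quotient problem cannot be dropped. Suppose an F-space has separating dual and all its quotients by closed infinite-dimensional subspaces are locally convex. Then all its closed subspaces are weakly closed. It therefore has (HBEP), and so it is locally convex by [6]. Together with Theorem 1.1, this settles both readings of the problem in [10].

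We next explain why $X$ has no basis. Suppose that $(P_m)$ are finite-rank operators on $X$, of norm at most $M$, converging pointwise to the identity. Since $X^*=\ell_\infty$, the kernel of $P_m$ is $X\cap F$ for a closed finite-codimensional subspace $F$ of $\ell_1$. Lemma 2.2 gives $\|P_my\|_X\le MC\|y\|_1$ for $y\in X$. Letting $m\to\infty$, we would conclude that $X$ is locally convex.

Our proof depends on the almost disjoint sets of Section 3. Gowers's theorem [4] on Lipschitz functions rules out separated asymptotic sets in the sphere of $c_0$, so the method does not apply there.

**Problem.** *Does $c_0$ have a Borel linear subspace $V$ of infinite codimension such that $V+F=c_0$ for every closed infinite-dimensional subspace $F$?*

## References

1. L. Drewnowski, *Quasi-complements in F-spaces*, Studia Math. 77 (1984), 373–391.
2. P. L. Duren, B. W. Romberg and A. L. Shields, *Linear functionals on $H^p$ spaces with $0<p<1$*, J. Reine Angew. Math. 238 (1969), 32–60.
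3. T. A. Gillespie, *Factorization in Banach function spaces*, Indag. Math. 43 (1981), 287–300.
4. W. T. Gowers, *Lipschitz functions on classical spaces*, European J. Combin. 13 (1992), 141–151.
5. W. T. Gowers and B. Maurey, *The unconditional basic sequence problem*, J. Amer. Math. Soc. 6 (1993), 851–874.
6. N. J. Kalton, *Basic sequences in F-spaces and their applications*, Proc. Edinburgh Math. Soc. 19 (1974), 151–167.
7. N. J. Kalton, *The three space problem for locally bounded F-spaces*, Compositio Math. 37 (1978), 243–276.
8. N. J. Kalton, *Banach envelopes of non-locally convex spaces*, Canad. J. Math. 38 (1986), 65–86.
9. N. J. Kalton, *The atomic space problem and related questions for F-spaces*, Proc. Orlicz Memorial Conference, University of Mississippi, 1991 (cited here through [10]).
10. N. J. Kalton, *The basic sequence problem*, Studia Math. 116 (1995), 167–187; arXiv:math/9408205.
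11. D. Kitson and R. M. Timoney, *Operator ranges and spaceability*, J. Math. Anal. Appl. 378 (2011), 680–686.
12. G. Ya. Lozanovskii, *On some Banach lattices*, Siberian Math. J. 10 (1969), 419–431.
13. B. Maurey and H. P. Rosenthal, *Normalized weakly null sequence with no unconditional subsequence*, Studia Math. 61 (1977), 77–98.
14. E. Odell and Th. Schlumprecht, *The distortion problem*, Acta Math. 173 (1994), 259–281.
15. M. Ribe, *Examples for the nonlocally convex three space problem*, Proc. Amer. Math. Soc. 73 (1979), 351–355.
16. J. W. Roberts, *A compact convex set with no extreme points*, Studia Math. 60 (1977), 255–266.
17. Th. Schlumprecht, *An arbitrarily distortable Banach space*, Israel J. Math. 76 (1991), 81–95.
18. J. H. Shapiro, *Extension of linear functionals on F-spaces with basis*, Duke Math. J. 37 (1970), 639–645.
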